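# Reflexive ideals of cubic Artin–Schelter algebras: a sharp affineness criterion and the topology of the moduli spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every elliptic cubic Artin–Schelter regular algebra over any algebraically closed field, we determine exactly which moduli spaces of reflexive graded ideals are nonempty and which are affine. Over $\mathbb C$ we show that each nonempty affine one is diffeomorphic to a Hilbert scheme of points on the complement of the point scheme in $\mathbb P^1\times\mathbb P^1$.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Let $A$ be a three-dimensional Artin–Schelter regular algebra with two generators of degree one and two cubic relations. We assume that $A$ is *elliptic*: its point scheme is a divisor $E$ of bidegree $(2,2)$ in $Y=\mathbb P^1\times\mathbb P^1$. The curve $E$ may be singular, reducible or non-reduced. It carries an automorphism $\sigma$ and the line bundle $L=\mathcal O_E(1,0)$, with $\sigma^*L=\mathcal O_E(0,1)$ [ATV1].

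For $v=(v_e,v_o)\in\mathbb Z^2$ put
$$\bar v=v_e-v_o,\qquad n(v)=v_e-\bar v^2.$$
Every nonzero reflexive graded right ideal has a unique shift $I$ such that, for large $i$, the number $\dim A_i-\dim I_i$ is a constant $v_e$ for even $i$ and a constant $v_o$ for odd $i$. Then $n(v)\ge0$. Let $R_v$ be the set of isomorphism classes of such modules $I$.

### Known results

De Naeghel and Marconnet [DM, Theorem 1] assume that $k$ is uncountable of characteristic zero and that $\sigma$ has infinite order. They show that $R_v$ is a smooth variety of dimension $2n(v)$. They prove affineness, and remove uncountability, in two cases: generic type A, where $E$ is smooth and $\sigma$ is a translation, and the enveloping algebra of the Heisenberg Lie algebra. The corresponding affineness theorem for quadratic Sklyanin algebras is in [DV].

Nevins and Stafford [NS] constructed projective moduli spaces of rank one torsion-free sheaves on noncommutative planes, as deformations of Hilbert schemes. Rains [R1, R2] extended this to noncommutative rational surfaces in all characteristics.

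The Heisenberg case is governed by quiver varieties [BGK], whose diffeomorphism types are known [N]; compare Wilson's theorem for the Weyl algebra [W]. Hitchin [H] constructed small Poisson deformations of Hilbert schemes on a fixed smooth manifold with fixed degeneracy locus.

### New results

Let $s$ be the least $j\ge1$ with $\sigma^{j*}L\cong L$, and let $s=\infty$ if there is none. Put
$$c(v)=\begin{cases}\max(2\bar v-1,\,-2\bar v)&\text{if $s$ is odd},\\ 0&\text{if $s$ is even or infinite.}\end{cases}$$

**Theorem A.** *Let $n=n(v)\ge0$ and $c=c(v)$.*

1. *$R_v$ is nonempty if and only if $c<s/2$. It is then a smooth irreducible quasi-affine variety of dimension $2n$.*
2. *$R_v$ is nonempty and affine if and only if $n+c<s/2$.*

*In particular, if $s=\infty$, then every $R_v$ with $n(v)\ge0$ is a smooth irreducible affine variety, for every $E$ and every $k$.*

The variety structure is that of an orbit space of quiver representations, as in [DM]. We have open inclusions $R_v\subset H_v^\circ\subset H_v$. Here $H_v$ is the projective moduli space of torsion-free objects with invariants $v$, and $H_v^\circ$ consists of those that restrict to a line bundle on $E$.

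**Theorem B.** *Let $k=\mathbb C$ and $n=n(v)\ge 0$. There is a diffeomorphism $H_v\to\operatorname{Hilb}^n(Y)$ carrying $H_v^\circ$ onto $\operatorname{Hilb}^n(Y\setminus E)$. If $n+c(v)<s/2$, then $R_v=H_v^\circ$, so $R_v$ is diffeomorphic to $\operatorname{Hilb}^n(Y\setminus E)$.*

This determines the Betti numbers of all the affine $R_v$. For example, if $E$ is smooth, then $Y\setminus E$ has Betti numbers $1,0,3$. By the Göttsche–Soergel formula [GS], the Poincaré polynomial of a nonempty affine $R_v$ is the coefficient of $t^n$ in
$$\prod_{m\ge1}(1-z^{2m-2}t^m)^{-1}(1-z^{2m}t^m)^{-3}.$$

To my knowledge, the following are new: affineness for arbitrary $E$ and $k$, both sharp criteria in Theorem A, and the global identification of the open part in Theorem B outside the quiver-variety setting. I claim no novelty for the smoothness, projectivity and irreducibility of $H_v$, for which see the work of Rains. They are proved here because we need a specific quiver description.

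**Remark.** In generic type A, $s$ is the order of $\sigma^2$. In general the order of $\sigma$ is not the right invariant. Consider the relations
$$x^2y-(a+b)xyx+ab\,yx^2,\qquad xy^2-(a+b)yxy+ab\,y^2x,$$
with $ab\neq0$ and $a\ne\pm b$. Then $E$ is the union of the graphs of $z\mapsto az$ and $z\mapsto bz$, and $\sigma$ acts on them by $a$ and $b$. So $s$ is the order of $a/b$. For $a=2$ and $b=2e^{2\pi i/3}$, the automorphism $\sigma$ has infinite order, but $s=3$ and $R_{(1,2)}$ is empty. The hypothesis on $\sigma$ in [DM] is used through the simplicity of the coordinate ring of the complement of $E$, and should be read as $s=\infty$.

**Sources of the methods.** The quiver construction adapts the monad method of Drezet–Le Potier and [NS]. The contraction in §5 is an analogue of the Gieseker–Uhlenbeck map; compare [FGIK, LZ]. Testing against a degree zero line bundle on $E$ comes from [DV], and the diagonal argument from Ellingsrud–Strømme and [KW]. The use of roots is modelled on [CB]. Producing zero-dimensional objects from pencils of maps between lines appears in [S]. That restriction to $E$ controls the local geometry of the boundary is a theme of [MPS].

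## 2. Preliminaries

Let $\mathcal C=\operatorname{qgr}A$ be the category of finitely generated graded right modules modulo finite-dimensional ones. Let $\mathcal O(i)$ be the image of $A(i)$. For $F\in D^b(\mathcal C)$ we write $\mathcal H^j(F)$ for the cohomology objects and abbreviate $H^j(F(i))=\operatorname{Ext}^j(\mathcal O(-i),F)$. The symbols $h^j$, $\hom$ and $\operatorname{ext}^j$ denote dimensions.

We use the following standard facts [ATV1, ATV2, AV, AZ, DV]; see also [DM, §§2, 7, 8.1]. Their proofs do not depend on the characteristic.

**(P1)** $\mathcal C$ is noetherian and Ext-finite. If $0\ne F\in\mathcal C$ and $i\gg0$, then $H^0(F(i))\neq0$ and $H^j(F(i))=0$ for $j>0$.

**(P2)** $\operatorname{Ext}^*(\mathcal O(a),\mathcal O(b))$ has dimension $\lfloor (b-a+2)^2/4\rfloor$. It lies in degree $0$ if $b\ge a$ and in degree $2$ otherwise. There are exact sequences
$$0\to\mathcal O(i-4)\to\mathcal O(i-3)^2\to\mathcal O(i-1)^2\to\mathcal O(i)\to0 .$$
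Each $\mathcal O(i)$ is torsion-free in the sense defined below. With $\mathcal E=\bigoplus_{i=0}^3\mathcal O(i)$ and $\Lambda=\operatorname{End}\mathcal E$, the functor
$$\Phi=R\operatorname{Hom}(\mathcal E,-):D^b(\mathcal C)\to D^b(\operatorname{mod}\Lambda)$$
is an equivalence.

**(P3)** There is an exact full embedding $u_*:\operatorname{coh}E\to\mathcal C$, with image closed under subobjects, and a left adjoint $u^*$. The adjunction extends to derived categories. There is an autoequivalence $F\mapsto F(-E)$ of $\mathcal C$, with $\mathcal O(i)(-E)\cong\mathcal O(i-4)$, and a natural triangle
$$F(-E)\to F\to u_*Lu^*F.$$
The $Lu^*\mathcal O(i)$ are line bundles, and $u^*\mathcal O=\mathcal O_E$. The bundles $L_i=u^*\mathcal O(-i)\otimes u^*\mathcal O(-i-1)^{-1}$ are globally generated of degree $2$, and $L_i\otimes L_{i+1}$ is ample. We call the objects $u_*\mathcal O_p$ *points*.

**(P4)** There is an autoequivalence $\nu$ of $\mathcal C$ that permutes the points, satisfies $\nu\mathcal O(i)\cong\mathcal O(i-4)$, and gives Serre duality $\operatorname{Ext}^j(F,G)\cong\operatorname{Ext}^{2-j}(G,\nu F)^*$.

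For $\operatorname{qgr}A$ we have $L_i=\sigma^{i*}L$. These properties also hold for the *commutative model*: $\mathcal C=\operatorname{coh}Y$ with a $(2,2)$ divisor $E$, where $\mathcal O(2j)=\mathcal O_Y(j,j)$ and $\mathcal O(2j+1)=\mathcal O_Y(j,j+1)$. Sections 2 and 3 apply to both cases.

From (P2) and (P3) we get
$$R\operatorname{Hom}(\mathcal O(a),\mathcal O(b))=R\operatorname{Hom}_E(u^*\mathcal O(a),u^*\mathcal O(b))\quad\text{for }1\le b-a\le3.\tag{1}$$

### Numerical invariants

By (P2) there are additive functions on $K_0(\mathcal C)\cong\mathbb Z^4$ with $\operatorname{rk}\mathcal O(i)=1$ and $\deg\mathcal O(i)=i$, and
$$\chi(F(i))=\operatorname{rk}F\cdot(i+2)^2/4+\deg F\cdot i/2+(\text{a 2-periodic function of }i).$$
So objects have nonnegative rank, and objects of rank zero have nonnegative degree.

An object is *finite* if its rank and degree vanish. It is *torsion-free* if it has no nonzero subobject of rank zero. By induction on $a$, a subobject $F\subset\mathcal O(i)^a$ has $\deg F\le i\operatorname{rk}F$. In particular, quotients of $\mathcal O^a$ have nonnegative degree. By Riemann–Roch, $u_*G$ has rank zero, and it is finite exactly when $G$ has finite length.

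The classes $\gamma$ of rank and degree zero form a lattice. We identify it with $\mathbb Z^2$ using the values $(\gamma_e,\gamma_o)$ of $\chi(\gamma(i))$ at even and odd $i$. A point has class $\delta=(1,1)$. The class
$$\epsilon_i=[\mathcal O(-i)]-2[\mathcal O(-i-1)]+[\mathcal O(-i-2)]$$
is $(1,0)$ for even $i$ and $(0,1)$ for odd $i$. Hence $\nu$ acts trivially on this lattice, and
$$\chi(\gamma,\gamma')=2\bar\gamma\bar\gamma',\qquad \chi([\mathcal O]-v,\gamma)=\chi(\gamma,[\mathcal O]-v)=\gamma_e-2\bar v\bar\gamma.\tag{2}$$

Call $T\in\mathcal C$ *interior* if $Lu^*T=0$, that is, if $T(-E)\to T$ is an isomorphism.

**Lemma 2.1.**

(a) *Finite objects have finite length. Interior objects are finite, and their composition factors are interior. A finite object with $u^*T=0$ is interior.*

(b) *Every simple object is a point or is interior.*

(c) *If $T$ is finite, then $H^j(T(i))=0$ for all $j>0$ and all $i$. Consequently $\operatorname{Ext}^1(T,\mathcal O)=0$. Also, if $H^0(F(i))=H^0(F(i+1))=0$ for some $i$, then $F$ has no nonzero finite subobject.*

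*Proof.* If $T$ is finite, then $h^0(T(i))$ is bounded for $i\gg0$, which bounds its length by (P1). If $T$ is interior, then each $h^j(T(i))$ is 4-periodic in $i$. So $T$ is finite and has no higher cohomology. The rest of (a) follows because $T'(-E)$ and $T'$ have the same length for every finite $T'$.

For simple $T$, the map $T(-E)\to T$ is an isomorphism or zero. In the second case $T=u_*u^*T$ is a point. This proves (b).

The vanishing in (c) holds for simple objects, hence for finite ones. The first consequence follows by Serre duality. The second follows because $h^0(T(i))$ is 2-periodic. ∎

### Rank one objects

Let $H_v$ be the set of isomorphism classes of torsion-free objects of class $[\mathcal O]-v$. The reflexive modules correspond bijectively to those $I\in H_v$ with $\operatorname{Ext}^1(T,I)=0$ for all finite $T$. This is a consequence of [ATV2, §4]; see [DM, Lemmas 3.1 and 3.2]. So $R_v\subset H_v$, and it suffices to test simple $T$.

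A nonzero map $I\to J$ between torsion-free objects of rank one is injective, so $\deg I\le\deg J$. Its cokernel is finite if the degrees agree, and zero if the classes agree. Thus $\operatorname{End}I=k$, and Serre duality and (2) give
$$\operatorname{Ext}^2(I,J)=0,\qquad \operatorname{ext}^1(I,I)=2n(v)\qquad(I\in H_v,\ J\in H_w).\tag{3}$$

If $T$ is simple and $0\to I\to J\to T\to0$ is nonsplit with $I\in H_v$, then $J\in H_{v-[T]}$. Indeed, a nonzero rank zero subobject of $J$ would split the sequence.

By (P2), $Lu^*F$ is always a perfect complex, of rank $\operatorname{rk}F$. The curve $E$ is Cohen–Macaulay. By Auslander–Buchsbaum, a perfect sheaf on $E$ has local projective dimension at most one and is free at the generic points. It is locally free exactly when it has no nonzero subsheaf of finite length.

If $F$ is torsion-free, then $Lu^*F=u^*F$, because the kernel of $F(-E)\to F$ has rank zero. Let
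$$H_v^\circ=\{I\in H_v: u^*I\text{ is a line bundle}\}.$$
Since $\operatorname{Ext}^1(I,u_*\mathcal O_p)=\operatorname{Ext}^1_E(u^*I,\mathcal O_p)$, Serre duality gives
$$I\in H_v^\circ\iff\operatorname{Ext}^1(T,I)=0\text{ for all points }T.\tag{4}$$
In particular $R_v\subset H_v^\circ$.

## 3. The projective moduli space

A $\Lambda$-module $M$ has components $M_3\rightrightarrows M_2\rightrightarrows M_1\rightrightarrows M_0$, of dimensions $m_i$. Let $S_i$ be the simple modules, and put $F_M=\Phi^{-1}(M)[-1]$. Set
$$\Omega_i=\ker(\mathcal O(i-1)^2\to\mathcal O(i))=\operatorname{coker}(\mathcal O(i-4)\to\mathcal O(i-3)^2).$$
Then (P2) gives
$$F_{S_0}=\mathcal O[-1],\qquad F_{S_1}=\Omega_1,\qquad F_{S_2}=\Omega_2,\qquad F_{S_3}=\mathcal O(-1)[1].$$
Filtering $M$ by vertices shows that $F_M$ has cohomology only in degrees $-1,0,1$, with
$$\mathcal H^{-1}(F_M)\subset\mathcal O(-1)^{m_3},\qquad \mathcal O^{m_0}\twoheadrightarrow\mathcal H^1(F_M).\tag{5}$$

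Define
$$\deg M=\deg F_M=m_3-m_1,\qquad\operatorname{rk}M=\operatorname{rk}F_M=-m_0+m_1+m_2-m_3.$$
Call $M$ *positive* if $\deg M>0$, or if $\deg M=0$ and $\operatorname{rk}M>0$.

**Lemma 3.1.** *Let $G\in D^{\ge0}(\mathcal C)$ be bounded, with $\Phi G\in D^{\ge1}$. Let $N\subset H^1(\Phi G)$ be a submodule, and let $G'$ be the image of the induced map $\mathcal H^0(F_N)\to\mathcal H^0(G)$. Then $\mathcal H^{-1}(F_N)=0$ and $\deg N\le\deg G'$. If equality holds, then $\mathcal H^0(F_N)\cong G'$.*

*In particular, $N$ is not positive if $G'=0$ or $\deg G'<0$.*

*Proof.* The cone $C$ of $F_N\to G$ has $\Phi C\in D^{\ge1}$. By (5), $C\in D^{\ge-1}$ and $K=\mathcal H^{-1}(C)$ embeds in a sum of copies of $\mathcal O(-1)$. The long exact sequence gives $\mathcal H^{-1}(F_N)=0$ and
$$0\to K\to\mathcal H^0(F_N)\to G'\to0.$$
Therefore $\deg N=\deg K+\deg G'-\deg\mathcal H^1(F_N)$. Here $\deg\mathcal H^1(F_N)\ge0$, and $\deg K<0$ unless $K=0$. Finally, if $G'=0$ and $\deg N=0$, then $F_N$ is concentrated in degree $1$, so $\operatorname{rk}N\le0$. ∎

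Let $I\in H_v$. Serre duality gives $H^2(I(i))=0$ for $i\ge-3$. A nonzero map $\mathcal O(i)\to I$ with $i\ge0$ forces $i=0$ and has finite cokernel. By Lemma 2.1(c) it is then an isomorphism.

If $v=0$, then $\chi(I)=1$, so $I\cong\mathcal O$, and both theorems are trivial. If $v\ne0$, then $I=F_{M_I}$ for a module $M_I$ with
$$(m_0,m_1,m_2,m_3)=(v_e-1,v_o,v_e,v_o).\tag{6}$$
From now on we fix $v\neq0$ with $n=n(v)\ge0$.

**Proposition 3.2.** *The map $I\mapsto M_I$ identifies $H_v$ with the isomorphism classes of modules of dimension (6) having no proper positive submodule. If $I$ is reflexive, every proper submodule of $M_I$ of degree zero lies in $(M_I)_0$.*

*Proof.* Let $N\subsetneq M_I$ have $\deg N\ge0$. Lemma 3.1 with $G=I$ shows that $\deg N=0$ and that $\mathcal H^0(F_N)=G'\subset I$ has degree zero. Then $F''=F_{M_I/N}$ lies in $\mathcal C$, and there is an exact sequence
$$0\to I/G'\to F''\to K\to0,\qquad K=\mathcal H^1(F_N).$$
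Since $H^0(F'')=H^0(F''(-1))=0$, the object $F''$ has no nonzero finite subobject.

If $G'\neq0$, then $I/G'$ is finite and hence zero. Then $F''=K$ is a quotient of a sum of copies of $\mathcal O$ and has no sections. So $F''=0$, a contradiction. Hence $G'=0$, and $N$ is not positive. Moreover $F_N=K[-1]$, where $K$ is a degree zero quotient of some $\mathcal O^d$.

Suppose $I$ is reflexive. Quotients of $K$ have nonnegative degree, so any rank zero subobject of $K$ is finite. It lifts to $F''$ by reflexivity, and so it vanishes. Thus $K$ is torsion-free. A maximal partial sum $\mathcal O^r\subset\mathcal O^d$ that injects into $K$ has finite cokernel. This cokernel splits off by Lemma 2.1(c), so it is zero. Hence $K=\mathcal O^r$ and $N=S_0^r$.

Conversely, let $M$ have dimension (6) and no proper positive submodule. Since $\deg M=0$ and $\operatorname{rk}M=1$, all nonzero quotients of $M$ are positive. Put $F=F_M$. Lemma 3.1, applied to the image of a homomorphism, gives
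$$\operatorname{Hom}(F,G)=\operatorname{Hom}_\Lambda(M,H^1\Phi G)=0$$
in two cases:

- (i) $G=T[-1]$ with $T$ finite;
- (ii) $G\in\mathcal C$ and all nonzero subobjects of $G$ have negative degree.

In case (ii), $\Phi G\in D^{\ge1}$ because quotients of $\mathcal O(i)$ have nonnegative degree for $i\ge0$.

A nonzero object has a simple quotient, so (i) gives $\mathcal H^1(F)=0$. Put $I=\mathcal H^0(F)$. If $I$ had a quotient of negative degree, one with maximal kernel would satisfy (ii), which is impossible. So all quotients of $I$ have nonnegative degree. Now
$$0\le\deg I=\deg\mathcal H^{-1}(F)\le-\operatorname{rk}\mathcal H^{-1}(F),$$
and (5) gives $F=I$. A rank zero subobject of $I$ has degree at most zero, so it is finite. It vanishes because $H^0(I)=H^0(I(-1))=0$. ∎

We next construct some objects. For $i\in\mathbb Z$ and $a\ge0$, choose a basis $x,y$ of $\operatorname{Hom}(\mathcal O(-i-1),\mathcal O(-i))=H^0(L_i)$. Let $I_{i,a}$ be the cone of the map
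$$\mathcal O(-i-1)^a\to\mathcal O(-i)^{a+1}$$
whose matrix has $x$ on the diagonal and $y$ just below it.

**Lemma 3.3.** *$I_{i,a}$ is a torsion-free object of rank one and degree $a-i$, and $u^*I_{i,a}$ is a line bundle.*

*Proof.* Write $C=I_{i,a}$. The sections $x,y$ have no common zero, so $Lu^*C$ is a line bundle. By (P3), $\mathcal H^{-1}(C)$ is interior. It is also torsion-free, so it vanishes.

Let $T\subset C$ be the maximal subobject of rank zero. Since $Lu^*(C/T)$ is a sheaf, $Lu^*T$ is a subsheaf of $u^*C$. It is perfect of rank zero and has no nonzero subsheaf of finite length, so it is zero. Thus $T$ is finite. Since $H^0(C(j))=0$ for $j<i$, we get $T=0$. ∎

We recall King's theorem [K]. Let $\theta$ be a linear form vanishing on a given dimension vector. A module of that dimension is *$\theta$-semistable* (*stable*) if $\theta(N)\ge0$ ($>0$) for all proper nonzero submodules $N$. Semistable modules, up to having the same stable factors, have a projective moduli space. It carries an ample bundle that pulls back, in any family $\mathcal V$, to a positive power of $\bigotimes(\det\mathcal V_i)^{\theta_i}$. For an indivisible dimension vector, the stable locus is a fine moduli space.

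**Proposition 3.4.** *$H_v$ is a nonempty smooth irreducible projective variety of dimension $2n$, with a universal $\Lambda$-module $\mathcal V=\bigoplus\mathcal V_i$.*

*Proof.* For small rational $\varepsilon>0$ take
$$\theta(N)=-\deg N-\varepsilon\left(\operatorname{rk}N-\frac{\dim N}{m_0+\dots+m_3}\right).$$
On a proper nonzero submodule $N$ this is nonzero, and it exceeds zero exactly when $N$ is not positive. The vector (6) is indivisible because its rank is one. So $H_v$ is a fine projective moduli space. By (3) it is smooth of pure dimension $2n$.

The object $I_{a,a}$ has invariants $w=\epsilon_0+2\epsilon_1+\dots+a\epsilon_{a-1}$. Here $n(w)=0$, and $\bar w$ runs through $0,1,-1,2,-2,\dots$. So $v=w+n\delta$ for one such $w$. Every rank one object surjects onto a point, because its restriction to $E$ is nonzero. Taking $n$ successive kernels gives $H_v\ne\emptyset$.

If $n=0$, then $\chi(I,J)=1$ for $I,J\in H_v$, so $I\cong J$ by (3). Suppose $n>0$. The normalized bar resolution gives a bounded complex $K^\bullet$ on $H_v\times H_v$ computing $\operatorname{Ext}^*(I,J)$ fibrewise. Its terms are sums of the bundles $\mathcal V_i^*\boxtimes\mathcal V_j$. By (3) it is quasi-isomorphic to a map of vector bundles $K^0\to Z^1$, with $\operatorname{rk}Z^1-\operatorname{rk}K^0=2n-1$.

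This map fails to be injective exactly on the diagonal, which has the expected codimension $2n$. By the Thom–Porteous formula [F, Theorem 14.4], $c_{2n}(Z^1-K^0)$ is a combination of all the components of the diagonal with positive coefficients. It is also a sum of exterior products of polynomials in the Chern classes of the $\mathcal V_i$.

Restrict this class to $H'\times H_v$, for a component $H'$ of $H_v$, and push it forward to $H_v$. The first description gives a positive multiple of $[H']$, and the second gives a multiple of $[H_v]$. Hence $H'=H_v$. ∎

The perfect complex $\mathcal G=(\mathcal V\otimes^L_\Lambda u^*\mathcal E)[-1]$ on $H_v\times E$ restricts to $u^*I$ on $\{I\}\times E$. Filtering by vertices gives
$$[\mathcal G]=\sum_i[\mathcal V_i]\boxtimes[Lu^*F_{S_i}].\tag{7}$$

## 4. Interior objects

In §§4–5 we take $\mathcal C=\operatorname{qgr}A$. Define $\lambda:K_0(\mathcal C)\to\operatorname{Pic}E$ by $\lambda(F)=\det Lu^*F$.

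A *root* is a nonzero $\gamma\in\mathbb N^2$ with $|\bar\gamma|\le1$. Its *height* is $\gamma_e+\gamma_o$. The roots of height $j$ are the sums $\epsilon_i+\dots+\epsilon_{i+j-1}$, and
$$\lambda(\epsilon_i+\dots+\epsilon_{i+j-1})=L_i\otimes L_{i+j}^{-1}.\tag{8}$$
This bundle is trivial exactly when $s$ is finite and divides $j$.

**Proposition 4.1.**

(a) *$s\ge3$.*

(b) *The class $\gamma$ of a simple interior object $T$ is a root whose height is a multiple of $s$, and $\operatorname{ext}^1(T,T)\le2-2\bar\gamma^2$. If $s=\infty$, there are no such objects.*

(c) *If $s<\infty$, every root of height $s$ is the class of a simple interior object.*

*Proof.* (a) The relations of $A$ form the two-dimensional kernel of the multiplication map on $H^0(L_0)\otimes H^0(L_1)\otimes H^0(L_2)$. Suppose $L_0\cong L_2$, and identify their sections. The kernel then consists of the tensors $x\otimes z\otimes y-y\otimes z\otimes x$. Their common zero locus in $(\mathbb P^1)^3$ is a surface, so $A$ is not elliptic.

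(b) We have $\hom(T,T)=1$ and $\operatorname{ext}^2(T,T)=\hom(T,\nu T)\le1$. By (2), $0\le\operatorname{ext}^1(T,T)\le2-2\bar\gamma^2$, so $\gamma$ is a root. Since $\lambda(T)$ is trivial, (8) finishes the proof.

(c) By (b), an interior object of height $s$ is automatically simple.

*Odd case.* Write $s=2a+3$, and put $I=I_{i,a}$ and $I'=I_{i+2,a+2}$. The class $\gamma=[I]-[I']$ has rank and degree zero, with $\chi(\gamma(i))=a+1$ and $\chi(\gamma(i+1))=a+2$. The two parities of $i$ therefore give the two roots of height $s$. By (8), the line bundles $u^*I'$ and $u^*I$ are isomorphic.

The object $I'$ is built from $\mathcal O(-i-3)$ and $\mathcal O(-i-2)$, while $I(-E)$ is built from $\mathcal O(-i-5)$ and $\mathcal O(-i-4)$. So $R\operatorname{Hom}(I',I(-E))=0$ by (P2). Hence the isomorphism on $E$ lifts to a map $I'\to I$. This map is injective, and its cokernel is interior of class $\gamma$.

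*Even case.* Write $s=2m$. A *line of index $i$* is the cokernel of a nonzero map $\mathcal O(-i-1)\to\mathcal O(-i)$. It has rank zero and degree one. By Lemma 2.1(c) it has no nonzero finite subobject. So nonzero maps between lines are injective, and lines have only scalar endomorphisms. Raising the index by two subtracts $\delta$ from the class.

Let $\ell$ be a line of index $i$ and $p$ a point. Then $\hom(\ell,p)\le1$. We claim that the kernel $K$ of a nonzero map $\ell\to p$ is a line of index $i+2$.

For $j\ge0$, the map $H^0(\ell(i+j))\to H^0(p(i+j))=k$ is onto, by (1) and global generation of the bundles $L_r$. Hence $h^0(K(i+2))=h^0(K(i+3))=1$. A nonzero map $\mathcal O(-i-2)\to K$ therefore kills some nonzero map $\mathcal O(-i-3)\to\mathcal O(-i-2)$. This embeds a line of index $i+2$ in $K$. Their classes agree, which proves the claim.

Choose a section of $L_0\cong L_s$ that is a non-zero-divisor, with zero scheme $Z$ of length two. It defines lines $\ell_0$ and $\ell'$, of indices $0$ and $s$, with $Lu^*\ell_0\cong Lu^*\ell'\cong\mathcal O_Z$. Consider the exact sequence
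$$\operatorname{Ext}^1(\ell',\ell_0)\to\operatorname{Ext}^1_E(\mathcal O_Z,\mathcal O_Z)\to\operatorname{Ext}^2(\ell',\ell_0(-E)).$$
The middle term has dimension two. The last is dual to $\operatorname{Hom}(\ell_0(-E),\nu\ell')$. This vanishes, since a nonzero map would have a cokernel of class $-m\delta$.

Moreover, $R\operatorname{Hom}(\ell',\ell_0)$ is computed by a map $H^0(\ell_0(2m))\to H^0(\ell_0(2m+1))$ between spaces of dimension $m+1$. So $W=\operatorname{Hom}(\ell',\ell_0)$ has dimension at least two.

Choose $j\ge0$ maximal such that all of $W$ factors through a line $\ell_j\subset\ell_0$ of index $2j$. Comparing classes gives $j\le m$. In fact $j<m$, since otherwise $W$ would embed in $\operatorname{End}\ell'=k$.

The sheaf $u^*\ell_j$ has finite length, because $\ell_0/\ell_j$ is finite. So only finitely many subobjects of $\ell_j$ have a point as quotient, and each is a line of index $2j+2$. By maximality of $j$, a general $f\in W$ factors through none of them. Then $T=\operatorname{coker}(f:\ell'\to\ell_j)$ has $u^*T=0$. It is thus interior, of class $(m-j)\delta\ne0$. By (b) its height is a multiple of $2m$, so $j=0$. ∎

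## 5. Proof of Theorem A

### The contraction

**Proposition 5.1.** *The subsets $R_v\subset H_v^\circ$ are open in $H_v$. There is a projective surjection $\pi:H_v^\circ\to X_v$ to a normal affine scheme of finite type such that $\pi|_{R_v}$ is an open immersion and $\pi^{-1}\pi(R_v)=R_v$.*

*Proof.* All the modules $M_I$ are semistable for $\theta_0=-\deg$. This gives a morphism from $H_v$ to King's moduli space for $\theta_0$. Let $\pi:H_v\to\bar H$ be the first map in its Stein factorization. Then $\bar H$ is normal and $\pi_*\mathcal O=\mathcal O$. A positive power of
$$\Theta=\det\mathcal V_1\otimes(\det\mathcal V_3)^{-1}$$
is the pullback of an ample bundle on $\bar H$.

*The boundary.* The bundle $\mathcal O_E(1,-1)$ has no cohomology, since $\mathcal O_Y(1,-1)$ and $\mathcal O_Y(-1,-3)$ have none. Put $U=\lambda(v)\otimes\mathcal O_E(1,-1)$, a line bundle of degree zero.

If $I\in H_v^\circ$, then $u^*I=\lambda(v)^{-1}$, so $u^*I\otimes U$ has no cohomology. If $I\notin H_v^\circ$, then $u^*I$ has a nonzero subsheaf of finite length, so $H^0(u^*I\otimes U)\ne0$.

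The complex $R\mathrm{pr}_*(\mathcal G\otimes U)$ on $H_v$ is locally a map between vector bundles of equal rank. Its determinant is a global section $\tau$ of $(\det R\mathrm{pr}_*(\mathcal G\otimes U))^{-1}$ with nonvanishing locus $H_v^\circ$.

Checking on the $\mathcal O(i)$ gives $\chi(Lu^*F\otimes U)=2\deg F$. By (7), the complex therefore has class $2[\mathcal V_3]-2[\mathcal V_1]$, and $\tau$ is a section of $\Theta^2$. A power of $\tau$ descends to a section of an ample bundle on $\bar H$. Its nonvanishing locus $X_v$ is affine, and $H_v^\circ=\pi^{-1}(X_v)$.

*Openness of $R_v$.* Write $\bar M=M/M_0$. We claim that $I$ is reflexive if and only if $\bar M_I$ is $\theta_0$-stable and $\operatorname{Hom}(I,\mathcal O)=0$. Both conditions are open.

If $I$ is reflexive, stability follows from Proposition 3.2. A nonzero map $I\to\mathcal O$ would have finite cokernel and so would split, forcing $I\cong\mathcal O$ and $v=0$.

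If $I$ is not reflexive, take $0\to I\to J\to T\to0$ with $T$ simple and $J$ torsion-free. If $J\cong\mathcal O$, then $\operatorname{Hom}(I,\mathcal O)\ne0$. Otherwise the exact sequence $0\to\Phi T\to M_I\to M_J\to0$ shows that $\bar M_I$ is not stable.

*The fibres.* Suppose $I\in R_v$ and $\pi(I')=\pi(I)$. Comparing stable factors gives $\bar M_{I'}\cong\bar M_I$. Since
$$\operatorname{Ext}^1_\Lambda(M_I,S_0)=\operatorname{Hom}(I,\mathcal O)=0,$$
the surjection $M_I\to\bar M_{I'}$ lifts to a nonzero map $M_I\to M_{I'}$. Hence $I'\cong I$. So each point of $R_v$ is a whole fibre of $\pi$. By Zariski's main theorem, $\pi|_{R_v}$ is an open immersion. ∎

### A dimension estimate

Put $h(\gamma)=\gamma_e-2\bar v\bar\gamma$. By (2), $h([T])=\chi(T,I)$ for $I\in H_v$. Also
$$n(v-\gamma)=n-h(\gamma)-\bar\gamma^2.\tag{9}$$

**Lemma 5.2.**

(a) *$H_v^\circ$ is nonempty.*

(b) *Let $\gamma$ be a root with $h(\gamma)\ge2-2\bar\gamma^2$. There is a dense open subset of $H_v$ on which $\operatorname{Ext}^1(T,I)=0$ for every simple interior $T$ of class $\gamma$.*

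*Proof.* Fix a simple object $T$. We have $\operatorname{Ext}^{j+1}(T,I)=\operatorname{Ext}^j_\Lambda(\Phi T,M_I)$. Let $P_T$ be the scheme of pairs $(I,[e])$ with $I\in H_v$ and $0\ne e:\Phi T\to M_I$. It is a closed subscheme of a projective bundle over $H_v$.

A tangent vector at $(I,[e])$ projects to the kernel of
$$e^*:\operatorname{Ext}^1(I,I)\to\operatorname{Ext}^2(T,I),$$
because $e$ must deform with $M_I$. The vectors projecting to zero form $\operatorname{Ext}^1(T,I)/ke$.

The class $e$ defines a torsion-free extension $J$ of $T$ by $I$. The cokernel of $e^*$ embeds in $\operatorname{Ext}^2(J,I)$, which vanishes by (3). Therefore
$$\dim P_T\le2n-\operatorname{ext}^2(T,I)+\operatorname{ext}^1(T,I)-1=2n-1-h([T]).\tag{10}$$

For (a), let $T$ vary over the points. They form a family over the curve $E$, and $h(\delta)=1$. By (4) and (10), $\dim(H_v\setminus H_v^\circ)\le2n-1$.

For (b), let $\mathrm{Rep}$ be the scheme of $\Lambda$-module structures of dimension $(\gamma_e,\gamma_o,\gamma_e,\gamma_o)$. Form the analogous scheme $P$ of triples $(N,I,[e])$ with $N\in\mathrm{Rep}$. Suppose $N\cong\Phi T$ with $T$ simple and interior, and let $d$ be the dimension of the orbit of $N$ under change of basis. By Proposition 4.1(b),
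$$\dim_N\mathrm{Rep}\le d+\operatorname{ext}^1(T,T)\le d+h(\gamma).$$
By (10), each component of $P$ through a point over $N$ has dimension at most $d+2n-1$.

Such a component is stable under change of basis. Its general orbits have dimension at least $d$ and lie in fibres of $P\to H_v$. So its image has dimension at most $2n-1$. There are finitely many components, which proves (b). ∎

### Conclusion of the proof

Consider roots whose height $j$ is a multiple of $s$.

- If $j$ is even, there is one such root. It has $\bar\gamma=0$ and $h(\gamma)=j/2\ge2$, since $s\geq 3$.
- If $j$ is odd, then $s$ is odd and there are two roots, with $\bar\gamma=\pm1$. The smaller of their values of $h$ is $(j-1)/2-c$.

**Step 1: if $c\ge s/2$, then $R_v=\emptyset$.** Here $s$ is odd, and some root of height $s$ has $h(\gamma)<0$. Let $T$ be an interior object of that class, given by Proposition 4.1(c). For every $I\in H_v$ we have $\chi(T,I)<0$, so $\operatorname{Ext}^1(T,I)\neq0$.

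**Step 2: if $c<s/2$, then $R_v\ne\emptyset$.** In this case the class $\gamma$ of every simple interior object satisfies
$$h(\gamma)+2\bar\gamma^2\ge2.\tag{11}$$
If $\operatorname{Ext}^1(T,I)\ne0$ for such an object, then $H_{v-\gamma}\ne\emptyset$. Thus $v-\gamma\in\mathbb N^2$ by (6), so only finitely many $\gamma$ matter. Lemma 5.2 and (4) show that a general $I$ is reflexive.

Together with Propositions 3.4 and 5.1, this proves part 1.

**Step 3: if $n+c<s/2$, then $R_v=H_v^\circ$ is affine.** By (9) and the values of $h$ above, $n(v-\gamma)<0$ for every root whose height is a multiple of $s$. So $H_{v-\gamma}=\emptyset$ by (3), and no $I\in H_v$ has $\operatorname{Ext}^1(T,I)\ne0$ with $T$ simple and interior. By (4), $R_v=H_v^\circ$. The map $\pi$ is then a surjective open immersion, so $R_v\cong X_v$.

**Step 4: if $c<s/2\le n+c$, then $R_v$ is not affine.** Let $T$ be any simple interior object, of class $\gamma$, and let $J\in H^\circ_{v-\gamma}$. We have $\operatorname{Ext}^2(J,T)=\operatorname{Hom}(T,\nu J)^*=0$. So (2) and (11) give
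$$\hom(J,T)\ge\chi(J,T)=h(\gamma)+2\bar\gamma^2\ge2.$$
Taking kernels defines a map
$$\mathbb P\operatorname{Hom}(J,T)\to H_v^\circ\setminus R_v.\tag{12}$$

This map is a morphism. Indeed, $M_{\ker f}$ is the extension of $M_J$ by $\Phi T$ with class $f$. When $J=\mathcal O$, it is instead the quotient of $\Phi T$ by the line $kf\subset(\Phi T)_0$.

The map is also injective. For $I=\ker f$ we have $\operatorname{Hom}(I,J(-E))=0$. So $\operatorname{Hom}(I,J)$ embeds in $\operatorname{Hom}_E(u^*I,u^*J)=H^0(\mathcal O_E)=k$. The isomorphism class of $I$ therefore determines the subobject $I\subset J$, and hence determines $f$ up to a scalar.

By (9), some root of height $s$ has
$$n(v-\gamma)=n+c-\lceil s/2\rceil\ge0.$$
For this root, $T$ exists by Proposition 4.1(c), and $J$ exists by Lemma 5.2(a) (take $J=\mathcal O$ if $v=\gamma$). Hence $R_v\ne H_v^\circ$.

By (4), every point of $H_v^\circ\setminus R_v$ lies in the image of a map (12). That image is complete, connected and of positive dimension. It is contracted by $\pi$, since $X_v$ is affine. So $X_v\setminus\pi(R_v)$ is nonempty and has dimension at most $2n-2$. Normality gives $\mathcal O(R_v)=\mathcal O(X_v)$, so the proper open subset $R_v\subset X_v$ is not affine.

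This proves Theorem A. ∎

## 6. Proof of Theorem B

Let $k=\mathbb C$. We deform $\Lambda$ to the algebra of the commutative model while keeping $E$ fixed. We then construct a connection on the family of moduli spaces that preserves the boundary.

**Step 1: the family of algebras.** By (8), $L_{2j}=L_0\otimes\lambda(\delta)^{-j}$ for all $j\in\mathbb Z$. These bundles are all globally generated, so $\lambda(\delta)$ has degree zero on each component of $E$. It therefore lies in $\operatorname{Pic}^0E$, a smooth connected group of dimension $h^1(\mathcal O_E)=1$ [BLR, §9.2].

For $t\in\operatorname{Pic}^0E$ put
$$P_i^t=u^*\mathcal O(i)\ \ (i=0,1,2),\qquad P_3^t=u^*\mathcal O(3)\otimes t,\qquad\Lambda_t=\bigoplus_{i\le j}\operatorname{Hom}_E(P_i^t,P_j^t).$$
There are two special values.

- For $t_0=\mathcal O_E$, (1) identifies $\Lambda_{t_0}$ with $\Lambda$.
- For $t_1=\lambda(\delta)^{-1}=L_{-1}\otimes L_{-3}^{-1}$, the $P_i^{t_1}$ are the pullbacks of $\mathcal O_Y$, $\mathcal O_Y(0,1)$, $\mathcal O_Y(1,1)$ and $\mathcal O_Y(1,2)$ along $E\xrightarrow{\sigma^{-2}}E\subset Y$. So (1) identifies $\Lambda_{t_1}$ with the algebra of the commutative model, with the same divisor $E\subset Y$.

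In the commutative model, the members of $H_v$ are the sheaves $\mathcal I_\zeta\otimes\mathcal O_Y(a,-a)$, where $\zeta\subset Y$ is a finite subscheme and $a$ is determined by $v$. By (3), $\zeta$ has length $n$. The morphism $\operatorname{Hilb}^n(Y)\to H_v$ is a bijection between smooth complex varieties, hence an isomorphism. It identifies $\operatorname{Hilb}^n(Y\setminus E)$ with $H_v^\circ$.

Let $B\subset\operatorname{Pic}^0E$ be a Zariski open neighbourhood of $\{t_0,t_1\}$, which we shrink as needed. It is always connected. By (1), $\operatorname{Ext}^1_E(P_i^t,P_j^t)=0$ for $i<j$ at both special values. Using a Poincaré bundle, we may therefore assume that the $\Lambda_t$ form an algebra $\Lambda_B$ that is free over $\mathcal O_B$.

**Step 2: the family of moduli spaces.** Let $\mathcal M\to B$ be the relative moduli space of stable modules of dimension (6), for the weight in Proposition 3.4. It is projective over $B$ and has a universal module $\mathcal V$. Indeed, it is the closed subscheme cut out by the relations of $\Lambda_B$ in the product of $B$ with King's moduli space for an acyclic quiver.

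By properness, any Zariski open condition on $\mathcal M$ that holds along the two special fibres holds everywhere after shrinking $B$.

Obstructions to lifting a module over a thickening of the base lie in $\operatorname{Ext}^2_{\Lambda_t}(M,M)$. This group vanishes on the special fibres by (3). So we may assume that $\mathcal M\to B$ is smooth.

On $\mathcal M\times E$ form the perfect complex $\mathcal G=(\mathcal V\otimes^L_{\Lambda_B}\bigoplus P_i^t)[-1]$. On the special fibres it is the family of sheaves $u^*I$ from §3. These have rank one and local projective dimension at most one, and they are locally free outside finitely many points. After shrinking $B$, we may therefore assume:

- $\mathcal G$ is locally represented by a matrix $\phi:\mathcal O^r\to\mathcal O^{r+1}$ in degrees $-1,0$;
- the closed subscheme $Z\subset\mathcal M\times E$ defined by the maximal minors of $\phi$ is finite over $\mathcal M$.

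Then $\phi$ is injective on every curve $\{x\}\times E$, so $\mathcal G$ is a sheaf, flat over $\mathcal M$. In each special fibre, the image of $Z$ is $H_v\setminus H_v^\circ$.

**Step 3: a Kodaira–Spencer map.** Locally, $\mathcal Ext^1(\mathcal G,\mathcal G)$ is the sheaf of $(r+1)\times r$ matrices modulo those of the form $a\phi+\phi b$. It is supported on $Z$. Its pushforward $\mathcal Q$ to $\mathcal M$ is therefore coherent, and its formation commutes with base change.

The local Kodaira–Spencer class of $\mathcal G$ defines an $\mathcal O_{\mathcal M}$-linear map
$$\kappa:T_{\mathcal M}\to\mathcal Q,\qquad\xi\mapsto[\xi(\phi)].$$

We claim that the restriction of $\kappa$ to $T_{\mathcal M/B}$ is surjective along the special fibres. At a point $I$ of such a fibre, put $G=u^*I$. The map in question is the composite
$$\operatorname{Ext}^1(I,I)\xrightarrow{\ \rho\ }\operatorname{Ext}^1_E(G,G)\xrightarrow{\ \mathrm{loc}\ }H^0(E,\mathcal Ext^1(G,G)),$$
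where $\rho$ is induced by $Lu^*$. The map $\mathrm{loc}$ is onto because $E$ is a curve. By (P3), $\operatorname{coker}\rho$ embeds in
$$\operatorname{Ext}^2(I,I(-E))=\operatorname{Hom}(I(-E),\nu I)^*.$$
This space has dimension at most one, since $I(-E)$ and $\nu I$ are torsion-free of rank one and have the same class.

Taking determinants of first-order deformations gives a linear map
$$d:\operatorname{Ext}^1_E(G,G)\to H^1(\mathcal O_E)=\mathbb C.$$
Because $G$ has rank one, tensoring $G$ with first-order deformations of $\mathcal O_E$ gives a section of $d$. These deformations are locally trivial, so the image of this section lies in $\ker(\mathrm{loc})$.

By (7), $\det\mathcal G$ on $H_v\times E$ is an exterior product of line bundles. Hence $d\circ\rho=0$. Comparing codimensions gives $\operatorname{im}\rho=\ker d$. So $\operatorname{im}\rho+\ker(\mathrm{loc})$ is all of $\operatorname{Ext}^1_E(G,G)$, which proves the claim.

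By Nakayama's lemma, after shrinking $B$, the map $T_{\mathcal M/B}\to\mathcal Q$ is onto.

**Step 4: parallel transport.** Let $\partial$ be a nonzero translation-invariant vector field on $\operatorname{Pic}^0E$. By Step 3, any local lift of $\partial$ to $\mathcal M$ can be corrected by a vertical field so that it lies in $\ker\kappa$.

Such a lift $\xi$ satisfies $\xi(\phi)=a\phi+\phi b$ locally on $\mathcal M\times E$. Therefore $\xi$ sends each maximal minor of $\phi$ to a linear combination of maximal minors.

Glue these lifts by a smooth partition of unity on $\mathcal M$. This gives an Ehresmann connection on the proper submersion $\mathcal M\to B$. Parallel transport along a path in $B$ from $t_0$ to $t_1$ is a diffeomorphism $H_v\to\operatorname{Hilb}^n(Y)$.

Let $x(\tau)$ be a horizontal lift of the path, and fix $p\in E$. Locally in $\tau$, the vector of maximal minors of $\phi$ at $(x(\tau),p)$ satisfies a homogeneous linear differential equation. So the set of $\tau$ with $(x(\tau),p)\in Z$ is both open and closed.

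Thus parallel transport preserves the image of $Z$ and its complement. It carries $H_v^\circ$ onto $\operatorname{Hilb}^n(Y\setminus E)$. The last assertion of Theorem B is Step 3 of §5. ∎
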